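\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[plainpages=false]{hyperref}
\counterwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Example}[Definition]{Example}

\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem*{Claim}{Claim}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
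\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\oF}{\overline{F}}

\title{Normal forms and Schur indices of indecomposable quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kinser and Weist conjectured that the indecomposable representations of a quiver with a given dimension vector can be listed without repetition by finitely many affine spaces of representations, each passing through a tree module. We disprove this over every algebraically closed field. In characteristic zero we determine, for every root $\alpha$ of every quiver, how much repetition a list by algebraic families must have. The least possible multiplicity is $\gcd(\alpha)$ if $\alpha$ has negative norm, and it is one otherwise. In particular the conjecture fails for every wild quiver.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
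The indecomposable representations of the Kronecker quiver with dimension vector $(n,n)$ can be written down without repetition. One needs a line of pairs of matrices and one further pair, and both pieces contain a representation whose coefficient quiver is a tree. Kac \cite{Kac83} conjectured that for every quiver the isomorphism classes of indecomposables of a given dimension vector can be divided into affine cells. Kinser \cite{Kinser} suggested that there are enough tree modules to place one in each cell. Kinser and Weist \cite{KW} gave these expectations a precise form. A cell in their sense is an affine space of pairwise non-isomorphic indecomposable representations, and a mosaic is a finite set of cells with no isomorphism class in common. They conjectured that every root has a \textit{cellular tree normal form}: a mosaic whose cells are centred at tree modules and which contains all indecomposables of that dimension vector. They also constructed such normal forms for certain roots.

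The goal of this paper is to disprove this conjecture and to measure by how much it fails. We let $Q$ be a quiver with Tits form $q$, and $K$ an algebraically closed field.

We describe an explicit counterexample in terms of the work of Kleinau \cite{Kleinau} on quiver representations over $\bF_1$. He reads off a basis of a homomorphism space from the connected components of a tensor product of coefficient quivers. He then shows that an indecomposable $\bF_1$-representation decomposes over $\bC$ exactly when its tensor square has a covering component other than the diagonal. We put weights on the arrows of such a coefficient quiver. For suitable weights the additional covering components no longer give endomorphisms. They give isomorphisms between Galois conjugates instead, and these generate a division algebra. No list without repetition can accommodate such a representation.

\begin{Theorem}\label{intro:counter}
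Let $n\geq 2$ be invertible in $K$. No mosaic contains all indecomposables of dimension $n$ of the quiver with two loops. The same holds for the dimension vector $(n,n)$ of the Kronecker quiver with three arrows. In particular the conjecture of Kinser and Weist is false over every algebraically closed field.
\end{Theorem}

Neither the tree modules nor the shape of the cells matter here. A \textit{system of normal forms} for a root $\alpha$ is a family of indecomposables, parametrised by a possibly disconnected variety, in which every indecomposable of dimension vector $\alpha$ occurs. Its \textit{multiplicity} is the largest number of times that an isomorphism class occurs. We write $\nu(\alpha)$ for the least possible multiplicity, and $\gcd(\alpha)$ for the greatest common divisor of the entries of $\alpha$. Our main result computes $\nu$.

\begin{Theorem}\label{intro:main}
Let $K$ have characteristic zero and let $\alpha$ be a positive root of $Q$. Then
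\[\nu(\alpha)=\begin{cases}\gcd(\alpha)&\textnormal{if }q(\alpha)<0,\\ 1&\textnormal{if }q(\alpha)\geq 0.\end{cases}\]
In particular no divisible root with $q(\alpha)<0$ has a cellular tree normal form.
\end{Theorem}

Every wild quiver has such roots.

The obstruction is a class in a Brauer group, and for Schur roots this class is well known. For tuples of matrices it is the class of the generic division algebra \cite{Procesi}, and Schofield \cite{SchofieldBir} reduces the birational geometry of general Schur roots to that case. Reineke and Schr\"oer \cite{RS} study it as an obstruction to universal families on moduli spaces of stable representations. See also \cite{HS} and \cite{Scavia} for its role in descent and in essential dimension. We claim no novelty for the existence of this class on Schur roots, although its consequence for the conjecture does not seem to have been noticed. The main step in Theorem \ref{intro:main} concerns roots that are not Schur roots. There no representation is stable, and a general representation is decomposable. We move the division algebra along the Weyl group with the reflection functors of Crawley-Boevey and Holland \cite{CBH}, and we recover indecomposability by counting parameters.

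Our results leave the conjecture of Kinser and Weist open for indivisible roots and for isotropic roots in general. They also do not decide Kac's conjecture for the bare set of isomorphism classes, where the cells need not carry families.

Section 2 fixes the notation and recalls Kac's theorem. Section 3 relates multiplicities to Schur indices. Section 4 computes homomorphisms between weighted coefficient quivers, and Section 5 uses covering components to prove Theorem \ref{intro:counter}. Section 6 treats arbitrary roots of negative norm. The last section completes the proof of Theorem \ref{intro:main}.

\section{Families of quiver representations}
We fix a finite quiver $Q=(Q_0,Q_1,s,t)$. Loops and oriented cycles are allowed. All representations are finite dimensional. For a dimension vector $\alpha$ we consider
\[R_\alpha=\bigoplus_{a\in Q_1}\Hom(K^{\alpha_{s(a)}},K^{\alpha_{t(a)}}),\qquad G_\alpha=\prod_{i\in Q_0}\GL_{\alpha_i}(K).\]
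The orbits of $G_\alpha$ on $R_\alpha$ are the isomorphism classes. We set
\[q(\alpha)=\dim G_\alpha-\dim R_\alpha,\qquad p(\alpha)=1-q(\alpha).\]
The simple reflections $s_i$ at loop-free vertices are automorphisms of $\bZ^{Q_0}$ that preserve $q$. The \textit{fundamental region} consists of the non-zero dimension vectors with connected support that pair non-positively with all coordinate vectors under the bilinear form of $q$. We use the following parts of Kac's theorem.

\begin{Theorem}[\cite{Kac80,Kac82,Kac83}]\label{fam:Kac}
Let $\alpha$ be a dimension vector.
\begin{enumerate}[label=(\roman*)]
\item There is an indecomposable representation of dimension vector $\alpha$ if and only if $\alpha$ is a positive root.
\item The indecomposables in $R_\alpha$ whose orbit has dimension $o$ form a constructible set of dimension at most $o+p(\alpha)$.
\item A positive root with $q(\alpha)<0$ is obtained by simple reflections from a root $\alpha^0$ in the fundamental region. A general representation of dimension vector $\alpha^0$ has only scalar endomorphisms.
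\end{enumerate}
\end{Theorem}

\begin{Definition}
A \textit{system of normal forms} for a positive root $\alpha$ is a morphism $f\colon W\rightarrow R_\alpha$ from a reduced $K$-scheme of finite type such that
\begin{enumerate}[label=(\roman*)]
\item $f(w)$ is indecomposable for every $w\in W(K)$,
\item every indecomposable $Y\in R_\alpha$ is isomorphic to some $f(w)$.
\end{enumerate}
Its \textit{multiplicity} is the supremum over all $Y$ of the number of $w\in W(K)$ with $f(w)\cong Y$. The least multiplicity of a system of normal forms is denoted by $\nu(\alpha)$.
\end{Definition}

\begin{Definition}[\cite{KW}]
A \textit{cell} is a pair $(M,U)$, where $M\in R_\alpha$ and $U\subset R_\alpha$ is a linear subspace that maps injectively to $\Ext^1(M,M)$, such that the representations $M+u$ for $u\in U$ are indecomposable and pairwise non-isomorphic. A \textit{mosaic} is a finite set of cells in which no isomorphism class belongs to two different cells.
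\end{Definition}

\begin{Example}\label{fam:mosaic}
Suppose that a mosaic contains all indecomposables of dimension vector $\alpha$. Then the disjoint union of its affine spaces $M+U$ is a system of normal forms of multiplicity one. Hence a root with a cellular tree normal form satisfies $\nu(\alpha)=1$.
\end{Example}

We will often enlarge the ground field. Being indecomposable, being isomorphic and having an orbit of given dimension are first order conditions on matrix entries. A first order statement with parameters in $K$ keeps its truth value in any algebraically closed extension $\Omega$ of $K$. This gives the following lemma.

\begin{Lemma}\label{fam:transfer}
Let $f\colon W\rightarrow R_\alpha$ be a system of normal forms of finite multiplicity $m$. Then every indecomposable representation of dimension vector $\alpha$ over $\Omega$ is isomorphic to $f(w)$ for at least one and at most $m$ points $w\in W(\Omega)$.
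\end{Lemma}

\section{Schur indices}
In this section $F$ is a perfect field containing $K$. For a representation $N$ over $F$ and a field extension $L$ we write $N^L=N\otimes_FL$. A representation over a larger field is \textit{defined over} $L$ if it is isomorphic to the scalar extension of a representation over $L$.

\begin{Definition}
An indecomposable representation $Y$ over $\oF$ is \textit{$F$-invariant} if it is isomorphic to all of its conjugates under $\Gal(\oF/F)$.
\end{Definition}

The next two lemmas are standard descent theory. We include the proofs because we need the exact numbers.

\begin{Lemma}\label{index:basic}
Let $Y$ be $F$-invariant of dimension vector $\alpha$. Up to isomorphism there is a unique indecomposable representation $N$ over $F$ with $N^{\oF}\cong Y^{\oplus r}$ for some $r$. It has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\End(N)/\rad\End(N)$ is a central division algebra over $F$ of degree $r$.
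\item $r$ divides $\gcd(\alpha)$.
\item If $Y$ is defined over a finite extension $L$ of $F$, then $r$ divides $[L:F]$.
\item $Y$ is defined over some extension of $F$ of degree $r$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $Y$ be defined over a finite extension $L$. We regard a model over $L$ as a representation $N'$ over $F$. Then $(N')^{\oF}$ is a direct sum of $[L:F]$ conjugates of $Y$, so it is isomorphic to $Y^{\oplus[L:F]}$. By the Krull--Schmidt theorem each indecomposable summand of $N'$ becomes a power of $Y$. This proves existence. If $N_1$ and $N_2$ become $Y^{\oplus r_1}$ and $Y^{\oplus r_2}$, then $N_1^{\oplus r_2}\cong N_2^{\oplus r_1}$ by the Noether--Deuring theorem. This proves uniqueness. It follows that $N'$ is a power of $N$, which gives (iii).

Let $D=\End(N)/\rad\End(N)$. Since $F$ is perfect, $D\otimes_F\oF$ is the quotient of $\End(Y^{\oplus r})$ by its radical. This quotient is $M_r(\oF)$, which gives (i). The Wedderburn--Malcev theorem lifts $D$ to a subalgebra of $\End(N)$. Each $N_i$ is then a vector space over $D$. Hence $r^2$ divides $\dim_FN_i=r\alpha_i$, which gives (ii).

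Finally let $L$ be a maximal subfield of $D$. It has degree $r$, and $D\otimes_FL\cong M_r(L)$ acts on $N^L$. Thus $N^L$ is the $r$-th power of a representation over $L$. That representation is a model of $Y$, which gives (iv).
\end{proof}

We call $r$ the \textit{Schur index} of $Y$ over $F$.

\begin{Lemma}\label{index:recognise}
Let $N$ be a representation over $F$ with $N^{\oF}\cong Y^{\oplus n}$, where $Y$ is indecomposable. Assume that $\End(N)$ contains a central division $F$-algebra $D$ of degree $n$ as a unital subalgebra. Then $Y$ is $F$-invariant with Schur index $n$.
\end{Lemma}
\begin{proof}
The representation $Y^{\oplus n}$ is isomorphic to its conjugates, and hence so is $Y$. The algebra $\End(N)/\rad\End(N)$ becomes $M_n(\oF)$ over $\oF$, so it has dimension $n^2$. The division algebra $D$ embeds into it and therefore equals it. Thus $N$ is indecomposable.
\end{proof}

\begin{Proposition}\label{index:lower}
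If there is an $F$-invariant representation $Y$ of dimension vector $\alpha$ with Schur index $r$, then $\nu(\alpha)\geq r$.
\end{Proposition}
\begin{proof}
Let $f\colon W\rightarrow R_\alpha$ be a system of normal forms of finite multiplicity $m$. By Lemma \ref{fam:transfer} the set
\[\Sigma=\{w\in W(\oF)\mid f(w)\cong Y\}\]
is non-empty and has at most $m$ elements. It is stable under $\Gal(\oF/F)$, because $f$ is defined over $K$ and $Y$ is $F$-invariant. Choose $w\in\Sigma$ and let $L$ be the fixed field of its stabiliser. Then $[L:F]\leq m$ and $w\in W(L)$. So $f(w)$ is a model of $Y$ over $L$. Lemma \ref{index:basic}(iii) yields $r\leq m$.
\end{proof}

\section{Weighted coefficient quivers}
Representations over $\bF_1$ can be described by their coefficient quivers \cite{JS}. We recall this language and add weights. Let $L$ be a field.

\begin{Definition}
A \textit{winding} is a finite quiver $\Gamma$ with a morphism to $Q$ such that two different arrows over the same arrow of $Q$ have different sources and different targets. An arrow over $a\in Q_1$ is called an $a$-\textit{arrow}. A \textit{weight} is a map $\omega\colon\Gamma_1\rightarrow L^\times$. The representation $V(\Gamma,\omega)$ over $L$ has the vertices of $\Gamma$ as a basis. An arrow $a$ sends a vertex $v$ to $\omega(c)t(c)$ if an $a$-arrow $c$ starts at $v$, and to zero otherwise.
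\end{Definition}

The constant weight $1$ gives the scalar extension of the $\bF_1$-representation belonging to $\Gamma$.

\begin{Definition}[\cite{Kleinau}]
The \textit{tensor product} $\Gamma\otimes\Gamma'$ of two windings is their fibre product over $Q$. A connected component $C$ of it is \textit{admissible} if the following hold for all $(v,w)\in C_0$ and $a\in Q_1$.
\begin{enumerate}[label=(\roman*)]
\item If an $a$-arrow starts at $w$, then an $a$-arrow starts at $v$.
\item If an $a$-arrow ends at $v$, then an $a$-arrow ends at $w$.
\end{enumerate}
It is a \textit{covering component} if its projections to $\Gamma$ and $\Gamma'$ are covering maps.
\end{Definition}

\begin{Definition}
Let $\omega$ and $\eta$ be weights on $\Gamma$ and $\Gamma'$. A connected component $C$ of $\Gamma\otimes\Gamma'$ is \textit{balanced} if there is a function $h\colon C_0\rightarrow L^\times$ with
\begin{equation}\label{weight:balance}
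\omega(c)\,h(t(c),t(c'))=\eta(c')\,h(s(c),s(c'))
\end{equation}
for all arrows $(c,c')$ of $C$.
\end{Definition}

For constant weights the next proposition is the basis theorem of \cite[Section 4]{Kleinau}, and we follow its proof. The cases of trees and bands go back to Crawley-Boevey \cite{CB89} and Krause \cite{Krause}.

\begin{Proposition}\label{weight:basis}
The space $\Hom(V(\Gamma,\omega),V(\Gamma',\eta))$ has a basis indexed by the components $C$ of $\Gamma\otimes\Gamma'$ that are admissible and balanced. The basis element of $C$ sends $v$ to $\sum_{(v,w)\in C_0}h(v,w)w$.
\end{Proposition}
\begin{proof}
A family of linear maps $f$ is given by scalars $f_{v,w}$ indexed by the vertices of $\Gamma\otimes\Gamma'$, where $f(v)=\sum_wf_{v,w}w$. Fix $a\in Q_1$, a vertex $v$ of $\Gamma$ over $s(a)$ and a vertex $w'$ of $\Gamma'$ over $t(a)$. Let $c$ be the $a$-arrow starting at $v$ and $c'$ the $a$-arrow ending at $w'$, if they exist. Comparing the coefficients of $w'$ in $f(av)$ and $af(v)$ gives
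\[\omega(c)f_{t(c),w'}=\eta(c')f_{v,s(c')},\]
where a side is zero if its arrow does not exist. These are all the conditions for $f$ to be a homomorphism.

If both arrows exist, the condition is \eqref{weight:balance} for the arrow $(c,c')$. If exactly one exists, it says that $f$ vanishes at a vertex where admissibility fails, and all such vertices occur in this way. So the conditions can be solved separately on each component. A solution that vanishes at one vertex of a component vanishes on all of it. The solution space on a component is therefore a line if the component is admissible and balanced, and zero otherwise.
\end{proof}

\section{Covering components and division algebras}
Let $n\geq2$ be invertible in $K$ and let $\zeta\in K$ be a primitive $n$-th root of unity. We take independent variables $y,z$ and set
\[F_0=K(y,z),\qquad L=F_0(\sigma)\textnormal{ with }\sigma^n=y.\]
The group $\Gal(L/F_0)$ is generated by the automorphism $\gamma$ with $\gamma(\sigma)=\zeta\sigma$.

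\begin{Example}\label{cover:example}
Let $\bL_2$ be the quiver with one vertex and two loops $a$ and $b$. Let $\Gamma$ be the winding with vertex set $\bZ/n$, an $a$-arrow from $j$ to $j+1$ and a $b$-loop at $j$ for every $j$. The connected components of $\Gamma\otimes\Gamma$ have the vertex sets
\[(C_m)_0=\{(j,j+m)\mid j\in\bZ/n\},\qquad m\in\bZ/n.\]
All of them are covering components. We give the $a$-arrow from $n-1$ to $0$ the weight $z$, the other $a$-arrows the weight $1$, and the loop at $j$ the weight $\zeta^{j+k}\sigma$. The resulting representation $V_k$ over $L$ consists of the matrices $A$ and $B_k$ given by
\[Ae_j=e_{j+1}\quad(0\leq j<n-1),\qquad Ae_{n-1}=ze_0,\qquad B_ke_j=\zeta^{j+k}\sigma e_j.\]
It is the conjugate of $V_0$ under $\gamma^k$.
\end{Example}

\begin{Lemma}\label{cover:homs}
Over any field containing $L$, the space $\Hom(V_k,V_0)$ is spanned by the isomorphism $A^k$.
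\end{Lemma}
\begin{proof}
On the loop at $(j,j+m)$, equation \eqref{weight:balance} reads $\zeta^{j+k}\sigma=\zeta^{j+m}\sigma$. Thus $C_k$ is the only component that can be balanced. By Proposition \ref{weight:basis} the space has dimension at most one. It contains $A^k$ because $A^kB_k=B_0A^k$.
\end{proof}

So each covering component now identifies one Galois conjugate with $V_0$. Let $N$ denote $V_0$ regarded as a representation over $F_0$, and set $D=\End(N)$.

\begin{Proposition}\label{cover:division}
The algebra $D$ is a central division algebra of degree $n$ over $F_0$, and $N^L\cong V_0^{\oplus n}$.
\end{Proposition}
\begin{proof}
Let $\gamma$ act on $L^n$ coordinatewise. Every $F_0$-linear endomorphism of $L^n$ is uniquely a sum $\sum_{k=0}^{n-1}f_k\gamma^k$ with $L$-linear maps $f_k$. We have $\gamma^kA=A\gamma^k$ and $\gamma^kB_0=B_k\gamma^k$. Hence such a sum lies in $D$ if and only if $f_k\in\Hom(V_k,V_0)$ for all $k$. Lemma \ref{cover:homs} gives
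\[D=\bigoplus_{k=0}^{n-1}Lu^k,\qquad\textnormal{where }u=A\gamma,\quad u\sigma=\zeta\sigma u,\quad u^n=z.\]
So $D$ is obtained from the skew polynomial ring $K\langle\sigma,u\rangle/(u\sigma-\zeta\sigma u)$ by inverting the non-zero polynomials in the central elements $\sigma^n$ and $u^n$. Comparing leading monomials shows that this ring is a domain. Thus $D$ is a domain of dimension $n^2$ over $F_0$, and hence a division algebra.

Finally $N^L\cong V_0\oplus\dots\oplus V_{n-1}\cong V_0^{\oplus n}$. Therefore $D\otimes_{F_0}L\cong M_n(L)$, and $D$ is central of degree $n$.
\end{proof}

The algebra $D$ is the classical symbol algebra of $y$ and $z$. Like any central division algebra, it remains a division algebra over purely transcendental extensions and over finite extensions of degree prime to $n$.

\begin{proof}[Proof of Theorem \ref{intro:counter}]
Let $F$ be the perfect closure of $F_0$. Its finite subextensions have degree prime to $n$, so $D\otimes_{F_0}F$ is a division algebra. The representation $Y=V_0^{\oF}$ is indecomposable by Lemma \ref{cover:homs}. Applying Lemma \ref{index:recognise} to $N^F$ shows that $Y$ is $F$-invariant with Schur index $n$. Proposition \ref{index:lower} gives $\nu(n)\geq n$ for $\bL_2$. By Example \ref{fam:mosaic} no mosaic contains all indecomposables.

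Sending a pair of matrices $(A,B)$ to the triple $(1,A,B)$ defines a fully faithful functor to the representations of the Kronecker quiver with three arrows. It commutes with scalar extension, so the same argument applies to the dimension vector $(n,n)$.
\end{proof}

\section{Roots of negative norm}
From now on $K$ has characteristic zero. In this section we use $D$ as a ring of coefficients to prove the following theorem.

\begin{Theorem}\label{neg:theorem}
Let $\alpha$ be a positive root with $q(\alpha)<0$. Then there are a purely transcendental extension $F$ of $K$ and an $F$-invariant representation of dimension vector $\alpha$ with Schur index $\gcd(\alpha)$.
\end{Theorem}

The classical reflection functors are only available at sinks and sources. To reflect at every loop-free vertex we pass to deformed preprojective algebras.

\begin{Definition}
Let $\lambda\in K^{Q_0}$ and let $Y$ be a representation over an extension of $K$. A $\lambda$-\textit{lift} of $Y$ is a family of linear maps $Y_a^*\colon Y_{t(a)}\rightarrow Y_{s(a)}$ with
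\begin{equation}\label{neg:moment}
\sum_{t(a)=i}Y_aY_a^*-\sum_{s(a)=i}Y_a^*Y_a=\lambda_i\,\textnormal{id}_{Y_i}\qquad\textnormal{for all }i\in Q_0.
\end{equation}
A representation together with a $\lambda$-lift is a module over the \textit{deformed preprojective algebra} $\Pi^\lambda$.
\end{Definition}

The following lemma is due to Crawley-Boevey \cite[Section 3]{CB01}.

\begin{Lemma}\label{neg:lifts}
Let $Y$ have dimension vector $\alpha$. It has a $\lambda$-lift if and only if $\sum_i\lambda_i\tr(g_i)=0$ for all $g\in\End(Y)$. In that case the lifts form an affine space of dimension $\dim\End(Y)-q(\alpha)$.
\end{Lemma}
\begin{proof}
Under the trace pairing, the left hand side of \eqref{neg:moment} is the transpose of the linear map
\[\bigoplus_{i\in Q_0}\End(Y_i)\rightarrow\bigoplus_{a\in Q_1}\Hom(Y_{s(a)},Y_{t(a)}),\qquad g\mapsto(g_{t(a)}Y_a-Y_ag_{s(a)})_a.\]
This map has kernel $\End(Y)$, and its cokernel has dimension $\dim\End(Y)-q(\alpha)$.
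\end{proof}

In particular, if $Y$ has a $\lambda$-lift, then the dimension vector $\delta$ of every direct summand satisfies $\lambda\cdot\delta=0$.

\begin{Theorem}[{\cite[Theorem 5.1]{CBH}}]\label{neg:reflect}
Let $i$ be a loop-free vertex with $\lambda_i\neq0$, and define $\lambda'$ by $\lambda'\cdot s_i(\delta)=\lambda\cdot\delta$ for all $\delta\in\bZ^{Q_0}$. There is a linear equivalence from $\Pi^\lambda$-modules to $\Pi^{\lambda'}$-modules that acts on dimension vectors by $s_i$.
\end{Theorem}

The functor replaces the space at $i$ by the kernel of the map into it from the sum of the neighbouring spaces. Its inverse has the same form. Both are therefore defined over every field containing $K$ and commute with scalar extension.

These functors need not preserve indecomposability of the underlying representation of $Q$. They do preserve the number of parameters on which a module depends, and we will show that this suffices. Let $k$ be an algebraic closure of $F_0$ and let $\Omega$ be an algebraically closed extension of $k$.

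\begin{Definition}
Let $M$ be a representation of $Q$ or a $\Pi^\lambda$-module over $\Omega$. We write $e(M)$ for the least transcendence degree over $k$ of an algebraically closed field $k\subset k'\subset\Omega$ over which $M$ is defined.
\end{Definition}

\begin{Lemma}\label{neg:slice}
Let $k'\subset\Omega$ be algebraically closed and let $Z$ be a constructible subset of an affine space, defined over $k'$. Let $O\subset Z(\Omega)$ be irreducible and locally closed of dimension $o$. Then $O$ contains a point whose coordinates have transcendence degree at most $\dim Z-o$ over $k'$.
\end{Lemma}
\begin{proof}
We replace $Z$ by an irreducible component of its closure that contains $O$. It is still defined over $k'$. Choose $o$ coordinates that are algebraically independent on $O$, and let $\rho\colon Z\rightarrow\bA^o$ be the projection to them. Over a dense open subset of $\bA^o$ the fibres of $\rho$ meet $O$ and have dimension $\dim Z-o$. This subset contains a $k'$-point, since these points are Zariski dense. Its fibre is defined over $k'$, and any point of $O$ in that fibre has the required property.
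\end{proof}

The next count is in the spirit of the dimension estimates in \cite{CB01}.

\begin{Proposition}\label{neg:indec}
Let $\alpha=n\beta$ with $q(\beta)<0$, and assume that the only $\delta\in\bZ^{Q_0}$ with $\lambda\cdot\delta=0$ are the integer multiples of $\beta$. Let $M$ be a $\Pi^\lambda$-module over $\Omega$ of dimension vector $\alpha$ with
\[\End(M)=\Omega\qquad\textnormal{and}\qquad e(M)\geq2p(\alpha).\]
Then the underlying representation $Y$ of $Q$ is indecomposable.
\end{Proposition}
\begin{proof}
Write $Y=Y_1\oplus\dots\oplus Y_r$ with indecomposable summands. By Lemma \ref{neg:lifts} the summand $Y_j$ has dimension vector $n_j\beta$ for a positive integer $n_j$. Theorem \ref{fam:Kac}(ii) and Lemma \ref{neg:slice}, applied to the orbit of $Y_j$, give $e(Y_j)\leq p(n_j\beta)$. So we may assume that the matrices of $Y$ have entries in an algebraically closed field $k'$ of transcendence degree at most $\sum_jp(n_j\beta)$ over $k$.

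The $\lambda$-lifts of $Y$ form an affine space over $k'$ of dimension $\dim\End(Y)-q(\alpha)$. The connected group $\Aut(Y)$ acts on it, and the stabiliser of the lift $M$ consists of the scalars. Hence the orbit of $M$ has codimension $1-q(\alpha)=p(\alpha)$. A second application of Lemma \ref{neg:slice} gives
\[2p(\alpha)\leq e(M)\leq\sum_{j=1}^rp(n_j\beta)+p(\alpha).\]
On the other hand $-q(\beta)\geq1$ and $\sum_jn_j=n$, so
\[p(\alpha)-\sum_{j=1}^rp(n_j\beta)=-q(\beta)\sum_{j\neq l}n_jn_l-(r-1)\geq(r-1)^2.\]
Together these inequalities force $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg:theorem}]
Let $n=\gcd(\alpha)$. For $n=1$ we can take $F=K$, so we assume $n\geq2$. Let $D$ be the division algebra of Proposition \ref{cover:division}. By Theorem \ref{fam:Kac}(iii) the root $\alpha$ is obtained by simple reflections from a root $\alpha^0$ in the fundamental region. We have $\alpha^0=n\beta^0$ with $\beta^0$ indivisible, and $p(\alpha^0)=p(\alpha)$. Since $K$ has infinite dimension over $\bQ$, there is $\lambda^0\in K^{Q_0}$ whose kernel on $\bZ^{Q_0}$ is exactly $\bZ\beta^0$.

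\begin{Claim}
There are a purely transcendental extension $F$ of $F_0$ and a $\Pi^{\lambda^0}$-module $N_0$ over $F$, with an action of $D\otimes_{F_0}F$ by endomorphisms, such that $N_0^\Omega\cong M_0^{\oplus n}$ for $\Omega=\oF$. Here $M_0$ has dimension vector $\alpha^0$ and satisfies $\End(M_0)=\Omega$ and $e(M_0)\geq2p(\alpha)$.
\end{Claim}
\begin{proof}
Put a left vector space over $D$ of dimension $\beta^0_i$ at each vertex $i$. Let $R$ be the $F_0$-vector space of all representations on these spaces by $D$-linear maps. We fix an isomorphism $D\otimes_{F_0}k\cong M_n(k)$. After extending scalars to $k$, the space at $i$ becomes $k^n\otimes k^{\alpha^0_i}$, and the $D$-linear maps are the maps acting on the second factors. This identifies $R\otimes_{F_0}k$ with $R_{\alpha^0}(k)$, and likewise for maps in the opposite direction.

Let $F_1$ be the function field of $R$ and let $x\in R\otimes_{F_0}F_1$ be its generic point. Under our identification $x$ is a point of $R_{\alpha^0}$ whose coordinates are algebraically independent over $k$. By Theorem \ref{fam:Kac}(iii) it has only scalar endomorphisms. The $D$-linear $\lambda^0$-lifts of $x$ are the solutions of a system of linear equations over $F_1$. Over an algebraic closure this is the system \eqref{neg:moment} in dimension $\alpha^0$. By Lemma \ref{neg:lifts} the solutions form a non-empty affine space over $F_1$ of dimension $p(\alpha)$. Let $F$ be its function field, and let $N_0$ be $x$ together with the generic solution.

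The identification above gives $N_0^\Omega\cong M_0^{\oplus n}$. The module $M_0$ has only scalar endomorphisms because this already holds for its underlying representation. Its matrix entries have transcendence degree $\dim R_{\alpha^0}+p(\alpha)$ over $k$. Suppose that $M_0$ has a model over $k'$. Then its matrices lie in the orbit of that model, which is a variety over $k'$ of dimension $\dim G_{\alpha^0}-1$. Hence
\[e(M_0)\geq\dim R_{\alpha^0}+p(\alpha)-\dim G_{\alpha^0}+1=2p(\alpha).\qedhere\]
\end{proof}

We now apply the functors of Theorem \ref{neg:reflect} to $N_0$ and $M_0$, following the reflections from $\alpha^0$ to $\alpha$. At every stage the kernel of the current parameter is generated by a vector of negative norm. It cannot contain the coordinate vector of a loop-free vertex, which has norm one. So the condition $\lambda_i\neq0$ always holds.

We obtain a parameter $\lambda$ with kernel $\bZ(\alpha/n)$ and $\Pi^\lambda$-modules $N_1$ over $F$ and $M$ over $\Omega$. The functors and their inverses are linear and commute with scalar extension. Therefore $D\otimes_{F_0}F$ acts on $N_1$, and
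\[N_1^\Omega\cong M^{\oplus n},\qquad\End(M)=\Omega,\qquad e(M)=e(M_0)\geq2p(\alpha).\]
By Proposition \ref{neg:indec} the representation $Y$ underlying $M$ is indecomposable. The algebra $D\otimes_{F_0}F$ is a division algebra because $F$ is purely transcendental over $F_0$. Lemma \ref{index:recognise}, applied to the representation underlying $N_1$, shows that $Y$ is $F$-invariant with Schur index $n$.
\end{proof}

\section{The multiplicity of normal forms}
We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{intro:main}]
For $q(\alpha)<0$ the bound $\nu(\alpha)\geq\gcd(\alpha)$ follows from Theorem \ref{neg:theorem} and Proposition \ref{index:lower}. The bound $\nu(\alpha)\geq1$ is clear. The upper bounds will be Proposition \ref{mult:upper}. The statement about cellular tree normal forms follows from Example \ref{fam:mosaic}.
\end{proof}

\begin{Proposition}\label{mult:upper}
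Let $\alpha$ be a positive root. Set $m=\gcd(\alpha)$ if $q(\alpha)<0$, and $m=1$ otherwise. Then $\alpha$ has a system of normal forms of multiplicity at most $m$.
\end{Proposition}
\begin{proof}
Let $Z\subset R_\alpha$ be a $G_\alpha$-stable constructible set of indecomposables. We show that there is a family in $Z$ that meets every orbit of $Z$ at least once and at most $m$ times. We use noetherian induction on the closure of $Z$, and we may assume that $Z$ is non-empty.

The irreducible components of this closure are $G_\alpha$-stable. By Rosenlicht's theorem \cite{Rosenlicht}, one of them has a dense open $G_\alpha$-stable subset $Z'\subset Z$, disjoint from the other components, with a geometric quotient $\pi\colon Z'\rightarrow S$. Let $F=K(S)$. The fibres of $\pi$ are orbits. Hence the geometric generic fibre is a single orbit, and it is stable under $\Gal(\oF/F)$. It defines an $F$-invariant representation $Y$. Let $r$ be its Schur index.

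We check that $r\leq m$. For $q(\alpha)<0$ this is Lemma \ref{index:basic}(ii). For $q(\alpha)\geq0$, Theorem \ref{fam:Kac}(ii) gives $\dim S\leq p(\alpha)\leq1$. The Brauer group of $F$ is then trivial by Tsen's theorem, so $r=1$ by Lemma \ref{index:basic}(i).

By Lemma \ref{index:basic}(iv) the generic fibre of $\pi$ has a point over an extension of $F$ of degree $r$. This point spreads out to a morphism $f\colon W\rightarrow Z'$ such that $\pi f$ is finite \'etale of degree $r$ onto a dense open subset $S'\subset S$. The family $f$ meets each orbit in $\pi^{-1}(S')$ exactly $r$ times and meets no other orbit. The set $Z\setminus\pi^{-1}(S')$ has a strictly smaller closure than $Z$. We add to $f$ the family that the induction hypothesis provides for it.
\end{proof}

\begin{Remark}
Belitskii's algorithm \cite{Sergeichuk} selects exactly one canonical form in each isomorphism class. This does not contradict Theorem \ref{intro:main}. The algorithm arranges eigenvalues according to a total order on $K$, and such an order cannot be described by algebraic conditions. In Example \ref{cover:example} it chooses one of the $n$ roots of $y$.
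\end{Remark}

Divisibility alone does not prevent a cellular tree normal form, as our last example shows.

\begin{Example}
Consider the Kronecker quiver with two arrows and the root $\alpha=(n,n)$, which has $q(\alpha)=0$. Let $J$ be the nilpotent Jordan block of size $n$. The indecomposables are the pairs $(1,J+c)$ for $c\in K$ and the pair $(J,1)$. They form a mosaic with two cells, centred at the tree modules $(1,J)$ and $(J,1)$. After adding a third arrow the same dimension vector has norm $-n^2$. Then every system of normal forms lists some indecomposable at least $n$ times.
\end{Example}

\end{document}
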